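# Global regularity and finite time blow-up for sign-changing solutions to the fractional porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider sign-changing solutions of $u_t+(-\Delta)^s(|u|^{m-1}u)=0$, with $m>1$ and $s\in(0,1)$, in any dimension. They were known to be Hölder continuous with a small, unspecified exponent.

We first determine exactly when smooth data can develop singularities. If $s\le\frac{m-1}{2m}$, Lipschitz data stay Lipschitz for all times, and smooth data stay smooth when $m$ is an odd integer. If $s>\frac{m-1}{2m}$, there are smooth compactly supported data whose solutions lose Lipschitz continuity in finite time.

We then turn to bounded data. For $s<\frac{m-1}{2m}$ we prove that the optimal regularity is $C_x^{2s/(m-1)}$. For $s<\frac{m}{2(m+1)}$ we prove that all solutions are classical across their nodal set, and we show that the corresponding estimate is false for $s>\frac12$.

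The method also gives estimates for the Dirichlet problem in bounded domains and for the two-phase fractional Stefan problem.

## 1. Introduction

This paper is concerned with solutions of the Fractional Porous Medium Equation
$$u_t+(-\Delta)^su^m=0\quad\text{in }(0,\infty)\times\mathbb R^N,\qquad u(0,\cdot)=u_0,\tag{1.1}$$
that are allowed to change sign. Here $N\ge1$, $m>1$, $s\in(0,1)$, the power $u^m$ stands for $|u|^{m-1}u$, and
$$\mathcal Lf(x):=(-\Delta)^sf(x)={\rm PV}\int_{\mathbb R^N}\big(f(x)-f(x+z)\big)K(z)\,dz,\qquad K(z)=c_{N,s}|z|^{-N-2s}.$$
Each $u_0\in L^\infty(\mathbb R^N)$ generates exactly one bounded distributional solution (see Appendix I), which we call *the* solution.

*Nonnegative solutions.* The diffusion coefficient $m|u|^{m-1}$ vanishes with $u$, but a nontrivial nonnegative solution never meets this degeneracy in the interior. It becomes positive at once, and is then classical. This was proved in [PQRV, VPQR] for the Cauchy problem, and by Bonforte, Figalli and Ros-Oton [BFR] in domains, together with the sharp $C^{s/m}$ boundary regularity. Later work includes finer boundary estimates [BFV, HJX] and local Harnack inequalities [CDS, SSY].

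*Sign-changing solutions.* When $u$ changes sign the equation does degenerate, along the nodal set, and the theory above says nothing there. Bounded solutions are Hölder continuous with a non-explicit exponent, by De Giorgi's method [AC, PQR, KLP]; see also [Li]. Their regularity in Sobolev scales is studied in [GS]. To our knowledge, three basic questions have remained open. Do smooth data produce smooth solutions? What is the best Hölder exponent? Are solutions classical? For $s=1$ the second question is notoriously hard in several dimensions, even for $u\geq0$, because of focusing solutions [AG].

We answer the first question for all $N$, $m$, $s$, and the other two in explicit ranges of $s$. The relevant numbers are
$$s_*=\frac{m-1}{2m},\qquad \alpha_*=\frac{2s}{m-1}.$$
Observe that
$$s\le s_*\iff\alpha_*\le1-2s\iff\tfrac1m\le1-2s,\tag{1.2}$$
and likewise with strict inequalities.

*The method.* The potential $U=\mathcal L^{-1}u$ solves the dual equation $U_t+(\mathcal LU)^m=0$. This equation has a comparison principle and is invariant under translations and addition of constants, so the Lipschitz constant of $U$ cannot increase. For $s\geq\frac12$ this gives no continuity for $u$. For $s<\frac12$ it bounds $u=\mathcal LU$ in $C^{1-2s}$, whatever the sign of $u$. On the other hand, $C^{\alpha_*}$ is invariant under the scaling $u\mapsto\lambda^{-\alpha_*}u(t,\lambda x)$ of (1.1). By (1.2), the first bound is critical or better precisely when $s\le s_*$.

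The dual equation is classical [BHV], and it underlies the theory of [BV]. Our two-point maximum principles follow ideas of [IL, KNV, CV], and the critical case is closed by a logarithmic estimate as in [BKM]. Blow-up is obtained from a singular moment, as in [CCF]. A different gain of regularity for $s<\frac12$ occurs in obstacle problems [RT].

The closest earlier work is [BFV]. There the threshold $s_*$ and the exponents $\frac1m$ and $\alpha_*$ appear in the boundary behaviour of nonnegative solutions for the spectral fractional Laplacian. Solutions of (1.1) that are odd in one variable solve that problem in a half-space, so our examples are analogues of phenomena found in [BFV]. Our main point is that, for $s\le s_*$, no sign-changing solution can be more singular than these.

**Plan of the paper.** The results are stated in the next two subsections. Section 2 proves global regularity, and Section 3 the estimates for bounded data. Section 4 contains the singular solutions. Section 5 treats bounded domains and other nonlinearities. The appendices collect the facts we need about weak and approximate solutions.

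### 1.1 Main results on global regularity and blow-up

We write $\|\cdot\|$ for the norm of $L^\infty(\mathbb R^N)$, and $[\,\cdot\,]_\gamma$ for the $C^\gamma(\mathbb R^N)$ seminorm.

**Theorem 1.1 (Global regularity).** *Let $m>1$, $0<s\le s_*$, and $u_0\in W^{1,\infty}(\mathbb R^N)$. Then the solution of (1.1) is Lipschitz continuous in $[0,T]\times\mathbb R^N$ for every $T>0$.*

*Assume also that $u_0\in W^{k,\infty}(\mathbb R^N)$, and that either $k<m-2s$ or $m$ is an odd integer. Then*
$$\sup_{0\le t\le T}\|u(t)\|_{W^{k,\infty}}\le C,$$
*where $C$ depends only on $N,s,m,k,T$ and $\|u_0\|_{W^{k,\infty}}$.*

**Theorem 1.2 (Finite time blow-up).** *Let $m>1$ and $s_*<s<1$. Let $u_0\in L^1\cap L^\infty(\mathbb R^N)$ be nontrivial and odd in $x_1$, with $x_1u_0\geq0$. Then $u(t)$ is odd in $x_1$, and for every $\theta>\frac1m$ there is $T<\infty$ such that*
$$\operatorname*{ess\,sup}_{(0,T)\times\mathbb R^N}\frac{|u(t,x)|}{|x|^\theta}=\infty .$$
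*In particular, $u$ does not remain Lipschitz, even if $u_0\in C_c^\infty$.*

It is therefore weak diffusion that gives the regular regime. For example, all $C_c^\infty$ data for $u_t+(-\Delta)^su^3=0$ have globally smooth solutions if and only if $s\le\frac13$.

### 1.2 Main results on optimal regularity and classical solutions

**Theorem 1.3 (Optimal Hölder regularity).** *Let $m>1$, $0<s<\frac12$, and $u_0\in L^\infty(\mathbb R^N)$. If*
$$0<\alpha\le\alpha_*\quad\text{and}\quad\alpha<1-2s,\tag{1.3}$$
*then*
$$[u(t)]_\alpha\le C\,\|u_0\|^{1-\alpha/\alpha_*}\,t^{-\frac{\alpha}{2s}}\qquad\text{for all }t>0,$$
*with $C=C(N,s,m,\alpha)$. In particular, for $s<s_*$ we have the universal bound*
$$[u(t)]_{\frac{2s}{m-1}}\le C\,t^{-\frac1{m-1}}.$$
*This exponent is optimal: for $s<s_*$ there is a compactly supported $u_0\in C^{\alpha_*}$ such that $u(t)\notin C^\theta(B_1)$ for all $t>0$ and all $\theta>\alpha_*$.*

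**Theorem 1.4 (Classical solutions).** *Let $m>1$.*

*(i) Let $0<s<\frac m{2(m+1)}$ and $u_0\in L^\infty(\mathbb R^N)$. Then $u^m(t)\in C^\beta$ for some $\beta>2s$ and all $t>0$. The functions $u_t$ and $(-\Delta)^su^m$ are Hölder continuous in $[t_0,\infty)\times\mathbb R^N$ for every $t_0>0$, and*
$$\|u_t(t)\|\le\frac Ct\,\|u_0\|,\qquad C=C(N,s,m).\tag{1.4}$$

*(ii) If $s>\frac12$, there is no constant $C$ for which (1.4) holds for all bounded data.*

The range in (i) contains $(0,s_*]$ and $(0,\frac14]$. It tends to $(0,\frac12)$ as $m\to\infty$, and by (ii) this limit is sharp.

The next result carries the spatial boundary regularity of [BFR] over to sign-changing solutions.

**Theorem 1.5 (Bounded domains).** *Let $m>1$ and $0<s<\frac12$. Let $\Omega$ be a bounded $C^{1,1}$ domain, and let $u$ be the weak solution of $u_t+(-\Delta)^su^m=0$ in $(0,\infty)\times\Omega$, with $u=0$ outside $\Omega$ and $u(0)=u_0\in L^\infty(\Omega)$ of any sign.*

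*(i) For $t>0$ and $\alpha$ as in (1.3), $u(t)\in C^\alpha_{\rm loc}(\Omega)$.*

*(ii) If $s<\frac m{2(m+1)}$, then $u$ is a classical solution in $(0,\infty)\times\Omega$.*

*(iii) If $s<\frac m{2m+1}$, then $\|u(t)\|_{C^{s/m}(\overline\Omega)}\le C(N,s,m,\Omega,t_0)$ for $t\ge t_0>0$.*

**Remark.** Some questions remain open. For $s>s_*$ we do not know the best Hölder exponent: it is at most $\frac1m$, and at least $1-2s$. We do not know whether solutions are classical when $\frac m{2(m+1)}\le s\le\frac12$. We have not proved a version of Theorem 1.1 in bounded domains.

## 2. Proof of the global regularity

In Sections 2 and 3 we assume $s<\frac12$. Then $N>2s$, and $\mathcal L^{-1}$ is the convolution with a multiple of $|z|^{2s-N}$. For $2s<\gamma\le1$ we have
$$\|\mathcal Lf\|\le C(\|f\|+[f]_\gamma),\qquad[\mathcal Lf]_{\gamma-2s}\le C[f]_\gamma .\tag{2.1}$$
The second bound holds because the integrand of $\mathcal Lf(x)-\mathcal Lf(y)$ is at most $2[f]_\gamma\min\{|z|,|x-y|\}^\gamma K(z)$.

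**Approximate solutions and their properties.** We shall estimate solutions of
$$u_t+(\mathcal L+V)F(u)=0,\qquad u(0)=u_0\in C_c^\infty(\mathbb R^N),\tag{2.2}$$
where $F\in C^\infty(\mathbb R)$, $F(0)=0$, $F'>0$, and $0\le V\in C_b^\infty(\mathbb R^N)$. The potential $V$ is needed only for Theorem 1.5. We always write
$$v=F(u),\qquad a=F'(u).$$
The main example is
$$F_\varepsilon(\xi)=m\int_0^\xi\langle\eta\rangle^{m-1}d\eta,\qquad\langle\xi\rangle=(\xi^2+\varepsilon^2)^{1/2}.$$

Let $C_0^k$ be the space of $C^k$ functions that vanish at infinity together with their derivatives up to order $k$. We call $u$ *smooth* on $[0,T]$ if $u\in C^1([0,T];C_0^k)$ for every $k$. The following lemma is proved in Appendix II.

**Lemma 2.1.** *Problem (2.2) has a smooth solution on an interval $[0,T^*)$, along which $\|u\|$ and $\|u\|_{L^1}$ are bounded by their initial values. Let $T<T^*$ and $\theta\in(2s,1]$.*

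*(a) If $T^*<\infty$, then $\|\nabla u(t)\|$ is unbounded on $[0,T^*)$.*

*(b) If $\|v\|+\|a\|+[a]_\theta\le B$ on $[0,T]$, then $\|\nabla u\|\le C$ on $[0,T]$.*

*(c) If $\|\nabla u\|\le B$ on $[0,T]$, and $F,\dots,F^{(k)}$ have $C^\theta$ norm at most $B$ on $[-\|u_0\|,\|u_0\|]$, then $\|u\|_{W^{k,\infty}}\le C$ on $[0,T]$.*

*The constants depend only on $N,s,\theta,k,B,V$, an upper bound for $T$, and the corresponding norm of $u_0$.*

We pass to the limit in the following way. Consider a bounded sequence of solutions with $V=0$, whose data converge almost everywhere and whose nonlinearities converge locally uniformly. Suppose that the sequence is locally equi-Hölder in $x$ for $t>0$. Testing the equation with a mollifier shows that it is also locally equicontinuous in $t$. Any limit is a bounded distributional solution of the limit problem, and so it is the unique one.

**Extremal pairs.** Let $f$ be smooth on $[0,T]$, let $0<\gamma<1$, and set $G(t)=[f(t)]_\gamma$. The function $G$ is Lipschitz. When $G(t)>0$, there is an *extremal pair* $(x,y)$:
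$$f(t,x)-f(t,y)=G(t)r^\gamma,\qquad r=|x-y|>0 .$$
If $G$ is differentiable at $t$, then
$$G'(t)\,r^\gamma=f_t(t,x)-f_t(t,y),\tag{2.3}$$
because $G(\cdot)r^\gamma-f(\cdot,x)+f(\cdot,y)$ is nonnegative and vanishes at $t$. The sup norm is differentiated in the same way. All differential inequalities below are meant for almost every $t$.

**Lemma 2.2.** *Let $(x,y)$ be an extremal pair for $[f]_\gamma=G$, with $0<\gamma<1$, and set $w(z)=f(x+z)-f(y+z)$. Then $w\le w(0)$, and*
$$\mathcal Lf(x)-\mathcal Lf(y)\ge\int_{B_{2r}}\big(w(0)-w(z)\big)K(z)\,dz\ge c\,Gr^{\gamma-2s},$$
*where $c=c(N,s,\gamma)>0$.*

*Proof.* Clearly $w\le Gr^\gamma=w(0)$. Since $\mathcal Lf(x)-\mathcal Lf(y)=\int(w(0)-w)K$, the first inequality follows. With $h=x-y$ we have
$$w(z)+w(z+h)=f(y+z+2h)-f(y+z)\le2^\gamma w(0).$$
Integrating over $z\in B_r$ gives $2\int_{B_{2r}}(w(0)-w)\ge(2-2^\gamma)\,w(0)\,|B_r|$. Finally, $K\ge cr^{-N-2s}$ in $B_{2r}$. ∎

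The next lemma uses only the monotonicity of $F$.

**Lemma 2.3.** *If $V=0$, the smooth solution of (2.2) satisfies*
$$[u(t)]_{1-2s}\le C(N,s)\,\|u_0\|_{W^{1,\infty}}\qquad\text{for }t<T^*.$$
*For general $V$, $[u(t)]_{1-2s}$ is bounded in terms of $N,s,V,\|u_0\|_{W^{1,\infty}}$ and upper bounds for $t$, $|v|$ and $a$.*

*Proof.* Set $W=\int_0^tv\,d\tau$ and $U=\mathcal L^{-1}u_0-W$. Then $U_t=-v$ and $u=\mathcal LU-VW$.

Let $e=\partial_iU$. To bound $e(0)$, split the kernel of $\mathcal L^{-1}$ with a cutoff. Near the origin the derivative falls on $u_0$. Away from the origin it falls on the kernel, whose gradient is integrable at infinity because $2s<1$. Hence $\|e(0)\|\le C\|u_0\|_{W^{1,\infty}}$.

Since $e_t=-a\,\partial_iu$ and $\partial_iW=e(0)-e$, we have
$$e_t+a\,\mathcal Le+aVe=a\big(W\partial_iV+Ve(0)\big).$$
Evaluating at an extremum of $e$, we see that $\frac d{dt}\|e\|$ is at most the sup norm of the right-hand side, which vanishes if $V=0$. Thus $\nabla U$ and $\nabla W$ are bounded, and (2.1) with $\gamma=1$ gives the claim. ∎

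### 2.1 Proof of Theorem 1.1

The main estimate concerns nonlinearities such that, for some $\varepsilon\in(0,1]$ and all $|\xi|\le\|u_0\|$,
$$\Lambda^{-1}\langle\xi\rangle^{m-1}\le F'(\xi)\le\Lambda\langle\xi\rangle^{m-1},\qquad|F''(\xi)|\le\Lambda\langle\xi\rangle^{m-2}.\tag{2.4}$$

**Proposition 2.4.** *Assume (2.4) and $s\le s_*$. Then $T^*=\infty$, and $\|\nabla u\|\le C$ on $[0,T]$. The constant depends only on $N,s,m,\Lambda,V,T$ and $\|u_0\|_{W^{1,\infty}}$, and not on $\varepsilon$.*

*Proof.* Fix $T$ and consider times $t<\min\{T,T^*\}$. Put $\alpha=1-2s$, so that $\alpha(m-1)\ge2s$ by (1.2). By Lemma 2.3 there is $A\ge1$ with $[u(t)]_\alpha+2\|u(t)\|\le A$. Fix $\theta$ with $\max\{\alpha,2s\}<\theta<1$, and let $G(t)=[u(t)]_\theta$. We claim that
$$G'\le C\,G\log G\qquad\text{whenever }G\ge3A.\tag{2.5}$$

• **Step 1.** *The modulus of continuity.* Let $(x,y)$ be an extremal pair, and define $R\in(0,1)$ by $GR^\theta=AR^\alpha$. Since $Gr^\theta\le Ar^\alpha$, we have $r\le R$. The function $u(t)$ has the modulus of continuity
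$$\omega(\rho)=\min\{G\rho^\theta,\ A\rho^\alpha,\ A\}.$$
Split the next integral at $|z|=R$ and $|z|=1$, and use $\theta(m-1)>\alpha(m-1)\ge2s$. This gives
$$\int\omega(|z|)^{m-1}K(z)\,dz\le C+C\int_R^1\frac{d\rho}\rho\le C\log G.\tag{2.6}$$
Also, since $\theta>2s$ and $\omega$ is nondecreasing,
$$\int_{|z|<R}\omega K\le C\,\omega(R)R^{-2s}\le C\int_{|z|>R}\omega K.\tag{2.7}$$

• **Step 2.** *The variation of the coefficient.* Let $w(z)=u(x+z)-u(y+z)$, and set
$$\xi_\lambda(z)=\lambda u(x+z)+(1-\lambda)u(y+z),\qquad b(z)=\int_0^1F'(\xi_\lambda(z))\,d\lambda.$$
Then $v(x+z)-v(y+z)=b(z)w(z)$, and therefore
$$\mathcal Lv(x)-\mathcal Lv(y)=\int b(z)\big(w(0)-w(z)\big)K\,dz-w(0)\int\big(b(z)-b(0)\big)K\,dz.\tag{2.8}$$
The first integrand is nonnegative.

Let $M=\max\{\langle u(x)\rangle,\langle u(y)\rangle\}$. We have $\langle\xi_\lambda(0)\rangle\le M$ and $|\xi_\lambda(z)-\xi_\lambda(0)|\le\omega(|z|)$. Hence (2.4) yields
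$$|b(z)-b(0)|\le\begin{cases}C\omega^{m-1}&\text{if }m\le2,\\ C\omega^{m-1}+CM^{m-2}\omega&\text{if }m>2.\end{cases}$$
For the term $M^{m-2}\omega$ we use (2.7), and then Young's inequality in the region $|z|>R$. Together with (2.6), this shows that for every $\kappa>0$,
$$\int|b(z)-b(0)|K\,dz\le\kappa M^{m-1}R^{-2s}+C_\kappa\log G.\tag{2.9}$$

• **Step 3.** *A dichotomy.* Suppose first that $M\le2\omega(3R)$. Then
$$M^{m-1}R^{-2s}\le CR^{\alpha(m-1)-2s}\le C.$$

Suppose instead that $M>2\omega(3R)$. For $|z|\le2r$, the number $\xi_\lambda(z)$ lies within $\omega(3r)$ of both $u(x)$ and $u(y)$. So $\langle\xi_\lambda(z)\rangle\ge M/2$, and $b\ge cM^{m-1}$ in $B_{2r}$. By Lemma 2.2, the first integral in (2.8) is at least
$$cM^{m-1}r^{-2s}w(0)\ge cM^{m-1}R^{-2s}w(0).$$
For small $\kappa$, this absorbs the contribution of the first term in (2.9).

In both cases we obtain
$$\mathcal Lv(x)-\mathcal Lv(y)\ge-C\,w(0)\log G.$$
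Moreover $v(x)\ge v(y)$, so $V(x)v(x)-V(y)v(y)\ge-Cr\geq -Cr^\theta$. Since $w(0)=Gr^\theta$, formula (2.3) gives (2.5).

• **Step 4.** *Conclusion.* By (2.5), $G$ is bounded up to time $\min\{T,T^*\}$. By (2.4), $a=F'(u)$ is then bounded in the Hölder space of exponent $\theta\min\{1,m-1\}$, which is larger than $2s$. Parts (b) and (a) of Lemma 2.1 finish the proof. ∎

**Corollary 2.5.** *For every $s<\frac12$ and all $F,V$ as in (2.2), we have $T^*=\infty$.*

*Proof.* Any such $F$ satisfies (2.4) with $\varepsilon=1$, any exponent $m$, and some $\Lambda$. Choose $m$ so large that $s\le s_*$. ∎

**Proof of Theorem 1.1.** Take $V=0$, $F=F_{1/n}$, and data $u_0^n\in C_c^\infty$ that converge locally uniformly to $u_0$ and are bounded in $W^{1,\infty}$ (in $W^{k,\infty}$ for the second statement). Proposition 2.4 bounds $\nabla u^n$ uniformly, and (2.1) then bounds $u^n_t$.

We have $|F_\varepsilon^{(j)}|\le C\langle\xi\rangle^{m-j}$ for $j\ge1$. So if $k<m-2s$, the derivatives of $F_\varepsilon$ up to order $k$ are locally bounded in $C^\theta$, uniformly in $\varepsilon$, with $\theta=\min\{1,m-k\}>2s$. If $m$ is an odd integer, $F_\varepsilon$ is a polynomial and the same holds for every $k$ with $\theta=1$. We apply Lemma 2.1(c) and let $n\to\infty$. ∎

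## 3. Proofs of the regularity results for bounded data

The estimates of this section are local. We consider smooth functions $u$ on $[0,1]$ such that
$$u_t+\mathcal Lv=0\quad\text{in }[0,1]\times B_4,\qquad v=F_\varepsilon(u),\tag{3.1}$$
for some $\varepsilon>0$. No constant will depend on $\varepsilon$.

Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_1$, and set
$$\mathcal Cf(x)=\mathcal L(\zeta f)(x)-\zeta(x)\mathcal Lf(x)=\int\big(\zeta(x)-\zeta(y)\big)K(x-y)f(y)\,dy.$$
The kernel of $\mathcal C$ is bounded by $C\min\{1,|x-y|\}\,|x-y|^{-N-2s}$, and its $x$-gradient by $C|x-y|^{-N-2s}$. To compare the values at $x$ and $x'$, split the integral at $|y-x|=2|x-x'|$. This gives
$$\|\mathcal Cf\|_{C^{1-2s}(B_3)}\le C\Big(\|f\|_{L^\infty(B_4)}+\int\frac{|f(y)|}{(1+|y|)^{N+2s}}\,dy\Big).\tag{3.2}$$

**Proposition 3.1.** *Let $\alpha$ satisfy (1.3), and let $u$ solve (3.1) with*
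$$|u|,|v|\le A\ \text{ in }[0,1]\times B_4,\qquad\int_0^1\!\!\int\frac{|v|}{(1+|y|)^{N+2s}}\,dy\,dt\le A.$$
*Then $[u(t)]_{C^\alpha(B_1)}\le C(N,s,m,\alpha,A)$ for $t\in[\frac12,1]$. If in addition $[u(0)]_{C^\alpha(B_4)}\le A$, this holds for all $t\in[0,1]$.*

*Proof.* Choose $\chi\in C_c^\infty(B_4)$ with $\chi=1$ in $B_3$, and define
$$U(t)=\mathcal L^{-1}\big(\chi u(0)\big)-\int_0^tv\,d\tau.$$
Then $U_t=-v$ everywhere and $\mathcal LU=u$ in $B_3$. The right-hand side of (3.2) is bounded for $U(t)$. So $f=\zeta U$ satisfies
$$|f|\le C,\qquad f_t=-\zeta v,\qquad\mathcal Lf=\zeta u+\mathcal CU,\qquad\|\mathcal CU\|_{C^{1-2s}(B_3)}\le C.$$

Let $\gamma=\alpha+2s<1$ and $G(t)=[f(t)]_\gamma$. Let $(x,y)$ be an extremal pair at a time when $G$ is large. Since $Gr^\gamma\le C$, we have $r\le1$. One of the two points lies in the support of $\zeta$, so both lie in $B_3$. By Lemma 2.2 and $\alpha<1-2s$,
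$$\zeta(x)\big(u(x)-u(y)\big)\ge cGr^\alpha-Cr^{1-2s}-Cr\ge\tfrac c2Gr^\alpha .$$
For $\xi\ge\xi'$ we have $F_\varepsilon(\xi)-F_\varepsilon(\xi')\ge2^{1-m}(\xi-\xi')^m$. Since $\zeta\ge\zeta^m$, it follows that
$$\zeta(x)v(x)-\zeta(y)v(y)\ge c\,(Gr^\alpha)^m-Cr.$$
By (2.3), and because $m\alpha-\gamma=(m-1)\alpha-2s\le0$,
$$G'\le-c\,G^mr^{m\alpha-\gamma}+Cr^{1-\gamma}\le-c\,G^m+C.$$
Therefore $G(t)\le C(1+t^{-1/(m-1)})$, and also $G(t)\le\max\{G(0),C\}$. Under the additional assumption, $G(0)\le C$ by the estimate $\mathcal L^{-1}:C^\alpha\to C^{\alpha+2s}$ for functions supported in $B_4$ [S, Proposition 2.8].

Finally, $u=\mathcal Lf-\mathcal CU$ in $B_1$, and (2.1) gives the result. ∎

**Proof of the estimate in Theorem 1.3.** Assume first that $\|u_0\|\le1$. Take $V=0$, $F=F_{1/n}$, and data $u_0^n\in C_c^\infty$ with $|u_0^n|\le1$ and $u_0^n\to u_0$ almost everywhere. By Corollary 2.5 the solutions $u^n$ are smooth for all times. Proposition 3.1, translated and dilated, bounds $[u^n(t)]_\alpha$ uniformly for $t\ge t_0>0$. In the limit, $[u(1)]_\alpha\le C$.

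The general case follows from the invariance of (1.1) under
$$u\mapsto\mu\,u(\mu^{m-1}\lambda^{2s}t,\lambda x).\tag{3.3}$$
Optimality is proved in Section 4. ∎

A bound for $u$ in $C^\alpha$ with $m\alpha>2s$ makes $\mathcal Lu^m$ well defined on the nodal set. The next proposition gives a uniform bound near that set as well.

**Proposition 3.2.** *Let $\frac{2s}m<\alpha<\min\{2s,1-2s\}$, and set $\beta=\alpha+2s-\frac{2s}m\in(2s,1)$. Let $u$ solve (3.1) with $\varepsilon\le1$, and assume $\|u(t)\|+[u(t)]_{C^\alpha(B_4)}\le A$ on $[0,1]$. Then*
$$[v(t)]_{C^\beta(B_1)}\le C(N,s,m,\alpha,A)\qquad\text{for }t\in[\tfrac12,1].$$

*Proof.* Let $f=\zeta v$ and $G(t)=[f(t)]_\beta$. Take an extremal pair $(x,y)$ at a time when $G$ is large. As before, $r\le1$ and $x,y\in B_3$. Put $M=\langle u(y)\rangle$. For $|z|\le1$ we have the two bounds
$$|v(y+z)-v(y)|\le C\big(M^{m-1}|z|^\alpha+|z|^{m\alpha}\big),\qquad\zeta(y)\,|v(y+z)-v(y)|\le2G|z|^\beta.\tag{3.4}$$

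• **Step 1.** *The pair is away from the nodal set.* We have $|v(x)-v(y)|\ge Gr^\beta-Cr\ge\frac12Gr^\beta$. Since $m\alpha>\beta$, the first bound in (3.4) forces
$$M^{m-1}\ge c\,Gr^{\beta-\alpha}=c\,G\,r^{\frac{2s(m-1)}m}.\tag{3.5}$$
Setting $\delta=CG^{-1/(m-1)}$, which is small, we get
$$r^\alpha\le r^{2s/m}\le\delta M.\tag{3.6}$$
So $\langle\xi\rangle$ is comparable to $M$ for $\xi$ between $u(x)$ and $u(y)$. Consequently,
$$a(x)\ge cM^{m-1},\qquad|a(x)-a(y)|\le C\min\Big\{\delta M^{m-1},\ \frac{|v(x)-v(y)|}M\Big\}.\tag{3.7}$$

• **Step 2.** *The differential inequality.* Let $g=\zeta\mathcal Lv=\mathcal Lf-\mathcal Cv$. Then $f_t=-ag$, and so
$$G'r^\beta=-a(x)\big(g(x)-g(y)\big)-\big(a(x)-a(y)\big)g(y).$$
By Lemma 2.2 and (3.2),
$$g(x)-g(y)\ge cGr^{\beta-2s}-Cr^{1-2s}\ge\tfrac c2Gr^{\beta-2s}.$$

To bound $g(y)$, use the second inequality in (3.4) for $|z|<r$, the first one for $r<|z|<1$, and the boundedness of $v$ for $|z|>1$. Since $\alpha<2s<m\alpha$, and by (3.6),
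$$|g(y)|\le CGr^{\beta-2s}+C\zeta(y)\big(M^{m-1}r^{\alpha-2s}+1\big)\le CGr^{\beta-2s}+C\delta\,\zeta(y)M^mr^{-2s}.$$
Multiply the first term by the first entry of the minimum in (3.7), and the second term by the second entry. Using (3.4) once more, we find
$$|a(x)-a(y)|\,|g(y)|\le C\delta\,M^{m-1}Gr^{\beta-2s}.$$
For large $G$ this is absorbed by the negative term. By (3.5),
$$G'\le-cM^{m-1}Gr^{-2s}\le-c\,G^2r^{-2s/m}\le-c\,G^2.$$
Hence $G(t)\le C(1+1/t)$. ∎

**Proof of Theorem 1.4(i).** The condition $s<\frac m{2(m+1)}$ means that $\frac{2s}m<1-2s$. We can therefore fix $\alpha$ with
$$\tfrac{2s}m<\alpha<\min\{2s,\ \alpha_*,\ 1-2s\}.$$
Let $\|u_0\|\le1$. Apply Propositions 3.1 and 3.2 to the approximate solutions used for Theorem 1.3. In the limit, $[u^m(t)]_\beta\le C$ for $t\ge2$.

By (2.1), $u_t=-\mathcal Lu^m$ is bounded in $C^{\beta-2s}$ for $t\geq2$. In particular $u^m$ is Lipschitz in time, and
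$$\|\mathcal Lu^m(t)-\mathcal Lu^m(t')\|\le C\int\min\{|z|^\beta,|t-t'|\}\,K(z)\,dz\le C|t-t'|^{1-2s/\beta}.$$
The scaling (3.3) gives the statement for all $t_0>0$, and also (1.4). ∎

## 4. Proofs of the blow-up and optimality results

In this section $0<s<1$. Let $u_0\in L^1\cap L^\infty$ be odd in $x_1$, with $x_1u_0\ge0$. By Proposition I.1, $u(t)$ has the same properties and $\|u(t)\|_{L^1}\le\|u_0\|_{L^1}$. For $-1<\tau<1$ define
$$\phi_\tau(x)=\frac{x_1}{|x|^{N+1+\tau}},\qquad J_\tau(t)=\int u(t)\,\phi_\tau\,dx=\int|u(t)|\,|\phi_\tau|\,dx.$$

We regard $\phi_\tau$ as a principal value distribution, whose Fourier transform is a multiple of $\xi_1|\xi|^{\tau-1}$. By Bochner's relation and the formula for the fractional Laplacian of a power (see [DKK]), away from the origin we have
$$\mathcal L\phi_\tau=\lambda(\tau)\,|x|^{-2s}\phi_\tau,\qquad\lambda(\tau)=4^s\,\frac{\Gamma(\frac{N+1+\tau}2+s)\,\Gamma(\frac{1-\tau}2)}{\Gamma(\frac{N+1+\tau}2)\,\Gamma(\frac{1-\tau}2-s)}.$$
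The function $\lambda$ is continuous on $(-1,1)$, and it is negative for $1-2s<\tau<1$.

**Lemma 4.1.** *Assume that $|u(t,x)|\le C|x|^\theta$ in $(0,T)\times\mathbb R^N$, with $\theta>\tau$ and $m\theta>\tau+2s$. Then $J_\tau$ is Lipschitz on $[0,T]$, and*
$$J_\tau'=-\lambda(\tau)\int|u|^m\,|x|^{-2s}\,|\phi_\tau|\,dx.$$

*Proof.* Let $\psi_\ell$ be the convolution of $\phi_\tau$ with a radial mollifier supported in $B_\ell$. It is bounded together with all its derivatives. Since $u$ and $u^m$ belong to $L^\infty_tL^1_x$, it can be used as a test function:
$$\int u(t)\psi_\ell-\int u_0\psi_\ell=-\int_0^t\!\!\int u^m\,\mathcal L\psi_\ell .$$
By homogeneity, $|\psi_\ell|\le C|x|^{-N-\tau}$ and $|\mathcal L\psi_\ell|\le C|x|^{-N-\tau-2s}$, uniformly in $\ell$. Away from the origin these functions converge to $\phi_\tau$ and $\mathcal L\phi_\tau$ as $\ell\to0$. The assumptions on $\theta$ allow dominated convergence. ∎

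### 4.1 Proof of Theorem 1.2

By (1.2), $s>s_*$ gives $1-2s<\alpha_*$ and $1-2s<\frac1m<\theta$. Since also $m\theta>1$, we can fix $\tau$ slightly larger than $1-2s$ with
$$\tau<\min\{1,\alpha_*,\theta\},\qquad\tau+2s<m\theta.$$
Write $J=J_\tau$, and assume that $|u|\le C|x|^\theta$ on $(0,T)\times\mathbb R^N$. Then $0<J(0)<\infty$, and Lemma 4.1 gives
$$J'=|\lambda(\tau)|\,D,\qquad D:=\int|u|^m|x|^{-2s}|\phi_\tau|\,dx.$$
In particular $J\ge J(0)$.

Choose $R$ such that $R^{-N-\tau}\|u_0\|_{L^1}\le J(0)/2$. By Hölder's inequality,
$$J\le D^{\frac1m}\Big(\int_{B_R}|x|^{\alpha_*}|\phi_\tau|\,dx\Big)^{\frac{m-1}m}+\frac J2 .$$
The integral is finite because $\tau<\alpha_*$. Hence $J'\ge cJ^m$, where $c>0$ depends on $u_0$ but not on $T$ or $C$. Since $J$ is finite on $[0,T]$, we must have
$$T<\frac{J(0)^{1-m}}{c\,(m-1)}.$$
For any larger $T$ the assumed bound fails. ∎

### 4.2 Optimality in Theorem 1.3

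Let $s<s_*$ and $u_0={\rm sgn}(x_1)|x_1|^{\alpha_*}\zeta(x)$, where $\zeta$ is a radial cutoff as in Section 3. By the last statement of Proposition 3.1, together with the estimate of Theorem 1.3, the solution is bounded in $C^{\alpha_*}$ for all $t\ge0$. It vanishes at the origin, so $|u|\le C|x|^{\alpha_*}$. Equivalently, $|u|^{m-1}|x|^{-2s}\le C$.

Lemma 4.1 applies for every $\tau\in(0,\alpha_*)$. It gives $J_\tau'\ge-CJ_\tau$, with $C$ independent of $\tau$. Since $J_\tau(0)\to\infty$ as $\tau\uparrow\alpha_*$, the same is true of $J_\tau(t)$ for each $t>0$. If $u(t)$ belonged to $C^\theta(B_1)$ with $\theta>\alpha_*$, these integrals would stay bounded. ∎

### 4.3 Proof of Theorem 1.4(ii)

Let $s>\frac12$, and suppose that (1.4) holds for all bounded data. By considering functions of $x_1$ only, we may assume $N=1$.

For $b\in(0,1]$, take the datum equal to $1$ for $x>0$ and to $-b$ for $x<0$. By uniqueness and comparison, the solution has the form $f_b(x\,t^{-1/(2s)})$, with $f_b$ nondecreasing from $-b$ to $1$. Moreover $f_1$ is odd, and $f_b\downarrow f_1$ as $b\uparrow1$. With $g_b=f_b^m$, the equation and (1.4) read
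$$\mathcal Lg_b=\tfrac1{2s}\,y f_b',\qquad|yf_b'|\le C.\tag{4.1}$$
A bounded function with bounded $\mathcal L$-image belongs to $C^{1,\nu}$ for $\nu<2s-1$, with a corresponding estimate [S, Proposition 2.9]. So $g_b\to g_1$ in $C^1_{\rm loc}$.

• **Step 1.** *We have $g_1'(0)>0$.* Let $p_t$ be the heat kernel of $\mathcal L$, and let $E=\int_0^\infty e^{-t}p_t\,dt$. As a superposition of Gaussians, $E$ is even and $E'<0$ on $(0,\infty)$. We have $g_1=E*q$, where $q=g_1+\mathcal Lg_1$. The function $q$ is bounded and odd, and by (4.1) it is nonnegative and nontrivial on $(0,\infty)$. Thus
$$g_1(x)=\int_0^\infty\big(E(x-y)-E(x+y)\big)q(y)\,dy,$$
and Fatou's lemma gives $g_1'(0)\ge2\int_0^\infty|E'|\,q>0$.

• **Step 2.** *Contradiction.* For $b<1$ close to $1$, the function $g_b$ has a simple zero $y_b$ near the origin. Then $f_b'=\frac1m|g_b|^{\frac1m-1}g_b'$ is unbounded near $y_b$, and (4.1) forces $y_b=0$. It follows that $|yf_b'|+|yf_1'|\le C|y|^{1/m}$ near the origin.

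The function $h=g_b-g_1$ is nonnegative and nontrivial, and $h(0)=0$. Also $\mathcal Lh$ is bounded and tends to zero at the origin. Therefore, as $t\to0$,
$$\int p_t\,h\,dy=-\int_0^t\!\!\int p_\sigma\,\mathcal Lh\,dy\,d\sigma=o(t).$$
But $p_t/t\to K$ away from the origin, so $\liminf_{t\to0}t^{-1}\int p_th\ge\int hK>0$. This is a contradiction. ∎

## 5. The case of bounded domains and more general nonlinearities

### 5.1 Bounded domains: proof of Theorem 1.5

A weak solution is a bounded function that vanishes outside $\Omega$, satisfies $u^m\in L^2(0,T;H^s(\mathbb R^N))$ for all $T$, and solves the problem in the sense of distributions in $[0,\infty)\times\Omega$. It is unique, and the comparison principle holds [BSV].

• **Step 1.** *Approximation and interior regularity.* Choose $0\le V_0\in C_b^\infty$ that vanishes exactly on $\overline\Omega$. Let $u^n$ solve (2.2) with $V=nV_0$ and $F=F_{1/n}$. The data $u_0^n\in C_c^\infty(\Omega)$ are taken uniformly bounded and converging to $u_0$ almost everywhere. By Corollary 2.5, $u^n$ is smooth for all times. Multiplying the equation by $v^n=F_{1/n}(u^n)$ gives
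$$\int_0^\infty\!\!\int\Big(|\mathcal L^{1/2}v^n|^2+nV_0\,(v^n)^2\Big)\,dx\,dt\le C.$$

Inside $\Omega$ the potential vanishes, so Proposition 3.1 applies after a dilation. Along a subsequence, $u^n$ therefore converges locally uniformly in $(0,\infty)\times\Omega$. By the energy bound, we may also assume that it converges to zero almost everywhere outside $\Omega$. The limit is the weak solution $u$, and (i) follows.

If $s<\frac m{2(m+1)}$, Proposition 3.2 bounds $u^m(t)$ in $C^\beta_{\rm loc}(\Omega)$, locally uniformly in $t>0$, with $\beta>2s$. By dominated convergence, $u_t=-\mathcal Lu^m$ is continuous in $(0,\infty)\times\Omega$. This proves (ii).

• **Step 2.** *Boundary regularity.* Let $d={\rm dist}(\cdot,\mathbb R^N\setminus\Omega)$. Nonnegative solutions are bounded by $Ct^{-1/(m-1)}d^{s/m}$, with $C=C(N,s,m,\Omega)$ [BFR, Theorem 1.2]. Comparing with the solutions with data $\pm|u_0|$, we get
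$$|u(t,x)|\le C\,d(x)^{s/m}\qquad\text{for }t\ge t_0/2.\tag{5.1}$$

We now rescale as in [BFR]. Let $x_0\in\Omega$, $t_1\ge t_0$, and $r=c_0\,d(x_0)$. Here $c_0\le\frac18$ depends only on $s,m,\Omega,t_0$, and is chosen so that $r^{s+s/m}\le t_0/2$. Set
$$\tilde u(t,x)=r^{-s/m}\,u\big(t_1+r^{s+s/m}(t-1),\ x_0+rx\big),\qquad0\le t\le1.$$
By (5.1), $|\tilde u|\le C(1+|x|)^{s/m}$. By Step 1 and dominated convergence, for large $n$ the rescaled approximate solutions satisfy the hypotheses of Proposition 3.1, with $A$ independent of $x_0$ and $t_1$.

The exponent $\alpha=s/m$ satisfies (1.3) exactly when $s<\frac m{2m+1}$. We obtain $[u(t_1)]_{C^{s/m}(B_r(x_0))}\le C$. For pairs of points that do not lie in one such ball, the Hölder bound follows directly from (5.1). This proves (iii). ∎

### 5.2 More general nonlinearities

Lemma 2.3 does not depend on the shape of $F$, which leads to the following result.

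**Theorem 5.1.** *Let $0<s<\frac12$, let $F$ be any nondecreasing locally Lipschitz function, and let $u_0\in W^{1,\infty}(\mathbb R^N)$. Then the solution of $u_t+(-\Delta)^sF(u)=0$ satisfies*
$$\sup_{t\ge0}\,[u(t)]_{1-2s}\le C(N,s)\,\|u_0\|_{W^{1,\infty}}.$$
*If $s<\frac14$, it is a classical solution.*

*Proof.* We may assume $F(0)=0$. Approximate $F$ locally uniformly by smooth functions with positive derivative that vanish at the origin, and approximate $u_0$ as in the proof of Theorem 1.1. Corollary 2.5 and Lemma 2.3 give the estimate. If $s<\frac14$, then $F(u)$ is continuous and bounded in $C_x^{1-2s}$, with $1-2s>2s$. Hence $\mathcal LF(u)$ is continuous. ∎

The choice $F(u)=\max\{u-1,0\}+\min\{u+1,0\}$ gives the two-phase fractional Stefan problem, for which continuity of the temperature $F(u)$ was proved in [AC]. For $s<\frac12$ and Lipschitz data, Theorem 5.1 shows that the enthalpy $u$ itself is Hölder continuous, with an explicit exponent.

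## Appendix I. Bounded solutions and their basic properties

Let $0<s<1$, and let $F$ be nondecreasing and locally Lipschitz, with $F(0)=0$. A *solution* with datum $u_0$ is a bounded function $u$ such that
$$\int_0^\infty\!\!\int\big(u\,\psi_t-F(u)\,\mathcal L\psi\big)+\int u_0\,\psi(0)=0\qquad\text{for all }\psi\in C_c^\infty([0,\infty)\times\mathbb R^N).$$
We use its representative that is weak-$*$ continuous in time. The following facts are essentially contained in [DEJ, GMP], and we include the argument for completeness.

**Proposition I.1.** *For $u_0\in L^\infty$ there is a unique solution. It satisfies $\|u(t)\|\le\|u_0\|$, and ordered data give ordered solutions. If also $u_0\in L^1$, then $\|u(t)\|_{L^1}\le\|u_0\|_{L^1}$. If moreover $F$ is odd, $u_0$ is odd in $x_1$, and $x_1u_0\ge0$, then $u(t)$ is odd in $x_1$ and $x_1u(t)\geq0$.*

*Proof. Uniqueness.* Given two solutions, set $w=u-\tilde u$, $h=F(u)-F(\tilde u)$ and $Z=\int_0^th$. Then $w=-\mathcal LZ$, and $h^2\le\Lambda hw$ for some $\Lambda>0$. Write $Df=f(x)-f(y)$ and $\bar f=\frac12(f(x)+f(y))$. The weight $\varrho=(1+|x|^2)^{-(N+2s)/2}$ satisfies
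$$\int\frac{(D\varrho)^2}{\bar\varrho}\,K(x-y)\,dy\le C\varrho(x),$$
as one sees by treating $|x-y|\le1$ and $|x-y|>1$ separately.

Mollify $w,h,Z$ in $x$, keeping the notation, and let $\mathcal E=\frac14\iint(DZ)^2\bar\varrho\,K$. Since $D(h\varrho)=\bar\varrho\,Dh+\bar h\,D\varrho$, the Cauchy–Schwarz inequality gives
$$\mathcal E'+\int hw\varrho=-\frac12\iint\bar h\,D\varrho\,DZ\,K\le\frac1{2\Lambda}\int h^2\varrho+C\mathcal E.$$
Multiply by $e^{-Ct}$, integrate from $\mathcal E(0)=0$, and remove the mollification. We get $\int_0^T\!\int e^{-Ct}h^2\varrho\le0$. So $h=0$, and then $w=0$.

*Existence.* Let $\mathcal L_\delta$ be the operator with kernel $K_\delta=\min\{K,1/\delta\}$. With $\mathcal L_\delta$ in place of $\mathcal L$, the equation is an ODE in $L^1\cap L^\infty$. Its flow preserves order, commutes with translations, contracts $L^1$, and does not increase the sup norm. Its solutions are therefore relatively compact in $C([0,T];L^1_{\rm loc})$, and they converge to the solution as $\delta\to0$; see [DEJ]. For $u_0\in L^\infty$, take monotone limits of the solutions with data $u_0^+1_{B_n}-u_0^-1_{B_k}$, first in $n$ and then in $k$.

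*Odd solutions.* Oddness follows from uniqueness. Let $y'$ be the reflection of $y$ across $\{y_1=0\}$. For odd functions and $x_1>0$, the truncated equation reads
$$u_t(x)=\int_{\{y_1>0\}}\big(K_\delta(x-y)-K_\delta(x-y')\big)F(u(y))\,dy-\|K_\delta\|_{L^1}F(u(x)).$$
The kernel is nonnegative, so nonnegativity in $\{x_1>0\}$ is preserved. This property passes to the limit. ∎

## Appendix II. Approximate solutions

**Proof of Lemma 2.1.** With $\mathcal L_\delta$ in place of $\mathcal L$, problem (2.2) is an ODE in $L^1\cap C_0^k$ for each $k$. Evaluating at an extremum shows that $\|u\|$ does not increase, and multiplying by ${\rm sgn}\,u$ shows the same for $\|u\|_{L^1}$. The following computation is valid for both $\mathcal L$ and $\mathcal L_\delta$. Its constants do not depend on $\delta$, since the first bound in (2.1) holds for $\mathcal L_\delta$ uniformly.

Let $w=\partial^\nu u$ with $|\nu|=k\ge1$, and write $\partial^\nu v=aw+P$. If $k=1$, then $P=0$. Otherwise $P$ is a sum of products of some $F^{(j)}(u)$, with $2\le j\le k$, and derivatives of $u$ of order at most $k-1$. We have
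$$w_t+(\mathcal L+V)(aw)=h,\qquad h=-\mathcal LP-\big(\partial^\nu(Vv)-Vaw\big).$$
At a point where $w(x)=\|w\|$,
$$\mathcal L(aw)(x)=\int a(x+z)\big(w(x)-w(x+z)\big)K\,dz+w(x)\,\mathcal La(x)\ge w(x)\,\mathcal La(x).$$
The same argument applies to $-w$. Hence
$$\frac d{dt}\|w\|\le\|\mathcal La\|\,\|w\|+\|h\|.\tag{II.1}$$

For $k=1$ we have $h=-v\,\partial^\nu V$, so (II.1) and (2.1) give (b). They also give $Y'\le C(1+Y)^2$ for $Y=\sum_i\|\partial_iu\|$.

For $k\ge2$, assume that $\|u\|_{W^{k-1,\infty}}$ is already bounded. Then $\|P\|+[P]_\theta\le C(1+\|u\|_{W^{k,\infty}})$, and the same bound holds for $\|h\|$. Induction and Gronwall's lemma give (c).

The solutions of the truncated problem are thus bounded in every $W^{k,\infty}$, uniformly in $\delta$, on an interval whose length depends only on $N,s,F,V$ and $\|u_0\|_{W^{1,\infty}}$. A subsequence converges locally uniformly to a solution of (2.2). The limit is integrable in $x$ and has bounded derivatives of all orders, so these vanish at infinity. By the equation, it is smooth in the sense of Section 2. The construction applies to any datum in $L^1\cap C_b^\infty$, so it can be restarted as long as $\|\nabla u\|$ stays bounded. This proves (a). ∎
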